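# Selftrapping Threshold of a Quantum Vibrational Impurity in an Infinite Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the long-time averaged probability of finding an electron on a single, fully quantum Holstein impurity in an infinite hypercubic lattice, and determine it exactly in the limit of small oscillator frequency. For an initially relaxed oscillator we prove that a sharp selftrapping transition occurs in every dimension. On the chain it lies at $g^2/\omega=4V/3$ and has a logarithmic onset. In higher dimensions the trapped fraction jumps, and we obtain the quantum rounding of the jump. For an initially undisplaced oscillator there is no transition, and at strong coupling the trapped fraction tends to $1/2$, whereas the discrete nonlinear Schrödinger equation predicts $1$.

---

A single nonlinear site in a linear lattice is the simplest setting in which an excitation can trap itself. It is usually described by the discrete nonlinear Schrödinger equation (DNLS),

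$$
i\dot C_n=V\sum_{m\sim n}C_m-\chi_{\rm nl}|C_0|^2C_0\,\delta_{n0},\tag{1}
$$

where the sum runs over nearest neighbors. The stationary states are known from Green function methods [1,2]. For an excitation started on the impurity, numerical integration shows a selftrapping transition, located at $\chi_{\rm nl}\approx3.2V$ on the chain [3,4]. Analytical bounds on such thresholds were studied in [4].

When the nonlinearity stands for a molecular vibration, the validity of Eq. (1) is doubtful [5]. Molina, Rössler and Tsironis [6] solved the quantum problem numerically on two to five sites. They found that a fast oscillator acts as a linear impurity, and that the DNLS values are approached only at very strong coupling. Further numerical work treated the quantum dimer [7] and transient trapping in scattering [8]. For classical oscillators of finite mass, simulations indicate that the transition survives a relaxed initial condition but can be destroyed by an undisplaced one [7,9]. To our knowledge, it has not been determined whether the quantum impurity in an infinite lattice has a selftrapping transition of its own.

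In this letter we prove that it has one in the limit of a slow oscillator, and we calculate the threshold and the trapped fraction. The infinite-time limit is taken first, so all tunneling and nonadiabatic losses are included. The adiabatic potential used below, and its barrier in two or more dimensions, are familiar from polaron theory [10]. We also use standard localization estimates [11,12] and Born–Oppenheimer ideas [13], deriving the versions we need.

The Hamiltonian is that of [6], placed on $\mathbb Z^d$:

$$
H=h+\omega a^\dagger a+g(a+a^\dagger)\Pi,\qquad \chi\equiv g^2/\omega .\tag{2}
$$

Here $h$ is the nearest-neighbor hopping with amplitude $V$, $\Pi=|0\rangle\langle0|$ projects on the impurity site, and $V,g,\omega>0$. The band is $[-B,B]$, with $B=2dV$.

An electron started at the origin stays in the subspace generated by the vectors $h^n|0\rangle$. We identify this subspace with $L^2(\rho(\lambda)d\lambda)$, where $h$ is multiplication by $\lambda$, $|0\rangle$ is the function $1$, and $\rho$ is the density of states. Being a convolution of $d$ arcsine densities, $\rho$ has a positive lower bound on every compact subset of $(-B,B)$.

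As in [6], we expand an eigenvector in phonon number, $\psi=\sum_\nu\psi_\nu\otimes|\nu\rangle$. With $\alpha_\nu=\int\psi_\nu\rho\,d\lambda$, the eigenvalue equation is

$$
(\lambda+\nu\omega-E)\psi_\nu(\lambda)=-s_\nu,\qquad s_\nu=g\left(\sqrt{\nu+1}\,\alpha_{\nu+1}+\sqrt\nu\,\alpha_{\nu-1}\right).\tag{3}
$$

If $s_\nu=0$, then $\psi_\nu=0$. If $s_\nu\ne0$, square integrability requires $E-\nu\omega\notin(-B,B)$. In that case $\psi_\nu/s_\nu$ has a fixed sign, so $\alpha_\nu\neq0$. The recursion therefore forces $\psi=0$ if either $\alpha_0$ or two consecutive $\alpha_\nu$ vanish. In particular, every eigenvalue is simple.

Now let $\omega<B$ and $E>-B$. Then either $E$ itself or two consecutive numbers $E-\nu\omega$ lie in $(-B,B)$, so $E$ is not an eigenvalue. Replacing $h$ by $-B$ gives a lower bound on $H$ whose only levels below $-B$ are the simple levels $-B-\chi+n\omega$. By the min–max principle,

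$$
\text{for }\omega<B,\ \ H\text{ has at most }\chi/\omega+2\text{ eigenvalues, all in }[-B-\chi,-B].\tag{4}
$$

The coupling is relatively compact, so the essential spectrum begins at $-B$.

We use the two initial states $\Psi$ of [6]. In both the electron is on the impurity. The oscillator is either *undisplaced* (the phonon vacuum) or *relaxed* (the coherent state with $a=-g/\omega$). Since $\Pi(H+i)^{-1}$ is compact, the continuous spectrum does not contribute to the time average of $\Pi$, by the RAGE theorem [11]. Hence

$$
\langle P_0\rangle\equiv\lim_{T\to\infty}\frac1T\int_0^T\|\Pi e^{-iHt}\Psi\|^2dt=\sum_\mu|\langle\psi_\mu|\Psi\rangle|^2\,\langle\psi_\mu|\Pi|\psi_\mu\rangle ,\tag{5}
$$

where the $\psi_\mu$ are the normalized eigenvectors.

The results are expressed through the static impurity $h_q=h+q\Pi$ and the Green function

$$
G(E)=\int\frac{\rho(\lambda)\,d\lambda}{\lambda-E},\qquad E<-B .\tag{6}
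$$

Put $q_*=1/G(-B-0)$, which is zero for $d=1,2$. For $q<-q_*$, the spectrum of $h_q$ consists of the band and one bound state $\phi_q$, with energy $\epsilon(q)<-B$. This energy, the weight $Z$ on the impurity, and the adiabatic potential $W$ are given by

$$
|q|\,G(\epsilon)=1,\qquad Z(q)=|\langle0|\phi_q\rangle|^2=\frac{G(\epsilon)^2}{G'(\epsilon)}=\epsilon'(q),\qquad W(q)=\frac{q^2}{4\chi}+\epsilon(q).\tag{7}
$$

Here $0<Z<1$, and $Z\to1$ as $q\to-\infty$. For $q\ge-q_*$ we set $\epsilon=-B$ and $Z=0$.

The coordinate $q$ represents $g(a+a^\dagger)$, so the relaxed oscillator is centered at $q=-2\chi$. Let $E_*=W(-2\chi)$. By Eq. (7), $E_*<-B$ exactly when $2\chi G(-B-\chi)>1$. The latter expression increases strictly from $0$ to $2$, so

$$
2\chi_c\,G(-B-\chi_c)=1\tag{8}
$$

has a unique positive root, and $E_*+B$ has the sign of $\chi_c-\chi$. We shall show that for $\chi>\chi_c$, and also at $\chi_c$ if $d\geq2$, the classically allowed part of $q<-q_*$ at energy $E_*$ is a single interval $[q_-,q_+]$. The classical time average of $Z$ in such a well is

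$$
A(E)=\int_{q_-}^{q_+}\frac{Z(q)\,dq}{\sqrt{E-W(q)}}\bigg/\int_{q_-}^{q_+}\frac{dq}{\sqrt{E-W(q)}} .\tag{9}
$$

Our results are the following.

**(a)** *For the relaxed oscillator in any dimension, as $\omega\to0$ at fixed $\chi$,*

$$
\langle P_0\rangle=\begin{cases}O(e^{-c/\omega}),&\chi<\chi_c,\\[2pt] Z(-2\chi)\,A(E_*)+O(\omega),&\chi>\chi_c,\end{cases}\tag{10}
$$

*where $c>0$ is independent of $\omega$.*

**(b)** *For the relaxed oscillator with $\chi=\chi_c+z\sqrt{\chi_c\omega}$ and $z$ fixed, $\langle P_0\rangle\to0$ as $\omega\to0$ if $d=1$. If $d\ge2$,*

$$
\langle P_0\rangle\to Z_cA_c\,\Phi\!\left(\frac{2Z_c-1}{1-Z_c}\,z\right).\tag{11}
$$

*Here $Z_c=Z(-2\chi_c)>1/2$, $A_c>0$ is the value of $A(-B)$ at $\chi_c$, and $\Phi$ is the standard normal distribution function.*

**(c)** *For the undisplaced oscillator in any dimension, as $\omega\to0$,*

$$
\langle P_0\rangle\to\mathcal Z(g)\equiv\int Z(g\xi)\,\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}\,d\xi\qquad\text{uniformly in }g>0.\tag{12}
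$$

*In particular, $\langle P_0\rangle\to0$ at every fixed $\chi$. Moreover, $\langle P_0\rangle\to1/2$ as $g\to\infty$, uniformly for $0<\omega<B$.*

**(d)** *For either initial state and $d=1,2$, $\langle P_0\rangle>0$ at all $g,\omega>0$. For $d=1$ and $\omega<2V$, the long-time average on an $N$-site ring converges to $\langle P_0\rangle$ as $N\to\infty$.*

On the chain these formulas are explicit. One has $G(E)=(E^2-4V^2)^{-1/2}$, so Eq. (8) gives $\chi_c=4V/3$. Put $w=\frac12\sqrt{q^2+4V^2}$ and $R=\sqrt{\chi^2+V^2}$. For $q<0$,

$$
Z=\frac{\sqrt{w^2-V^2}}{w},\qquad |dq|=\frac{2|dw|}{Z},\qquad E_*-W=\frac{(R-\chi)^2-(w-\chi)^2}{\chi}.
$$

The substitution $w(\vartheta)=\chi-(R-\chi)\cos\vartheta$ turns Eq. (10) into

$$
\lim_{\omega\to0}\langle P_0\rangle=\begin{cases}0,&\chi\le 4V/3,\\[4pt] \displaystyle\frac{\pi\chi}{R}\left[\int_0^\pi\frac{w(\vartheta)\,d\vartheta}{\sqrt{w(\vartheta)^2-V^2}}\right]^{-1},&\chi>4V/3 .\end{cases}\tag{13}
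$$

Near threshold and for small $\vartheta$, $w-V\simeq\frac65(\chi-\chi_c)+V\vartheta^2/6$. The integral therefore diverges logarithmically, and

$$
\lim_{\omega\to0}\langle P_0\rangle\sim\frac{8\pi}{5\sqrt3\,\ln[V/(\chi-\chi_c)]},\qquad\chi\downarrow\chi_c .\tag{14}
$$

We now turn to the proofs. The first step is to exclude a second selftrapped well, into which the oscillator could tunnel resonantly. *Let $E<-B$, or let $E=-B$ and $d\ge2$. Then the set $\{q<-q_*:W(q)\le E\}$ is empty, or is one point with $W'=0$, or is a compact interval with $W<E$ inside and $W'\ne0$ at both ends.*

Only points with $y=E-\epsilon(q)>0$ can belong to this set. For these, $E-W=y-1/(4\chi G(E-y)^2)$, which is a smooth positive multiple of

$$
D(y)=G(E-y)-\frac1{\sqrt{4\chi y}}=\int_0^\infty\frac{e^{-yt}}{\sqrt t}\left[K(t)-\frac1{\sqrt{4\pi\chi}}\right]dt .\tag{15}
$$

Here $K(t)=\sqrt t\,e^{Et}I_0(2Vt)^d$, and $I_n$ is the modified Bessel function. Let $r=I_1/I_0\in[0,1)$ and $\beta(x)=x(1-r(x))$. Using $r'=1-r/x-r^2$ we find

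$$
\frac{tK'}{K}=\frac12+(E+B)t-d\,\beta(2Vt),\qquad\beta'=1-(1+r)\beta,\qquad\beta(0)=0 .\tag{16}
$$

Thus $\beta$ increases strictly while $\beta\le1/2$, and once above $1/2$ it cannot return. Hence $tK'/K$ decreases strictly on the first stretch and is negative afterwards. So $K$ is unimodal, and the bracket in Eq. (15) changes sign at most twice.

By Descartes' rule for Laplace integrals, the number of zeros of a transform, counted with multiplicity, is at most the number of sign changes of its integrand [14]. Hence $D$ has at most two zeros. It is negative for large $y$, because $G(E-y)\le1/y$. It is also negative for small $y$, where $G(E-y)$ is bounded or, for $d=2$, at most logarithmic. This proves the assertion. Since $W'(-2\chi)=Z(-2\chi)-1\ne0$, the interval case holds at $E=E_*$.

Next we study individual eigenstates. In the $q$ representation, an eigenvector is a smooth function with values in the electronic space, and

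$$
\kappa\psi''=U\psi,\qquad U(q)=\frac{q^2}{4\chi}+h_q-E-\frac\omega2,\qquad\kappa=\chi\omega^2 .\tag{17}
$$

Let $n(q)=\|\psi(q)\|^2$, with $\int n\,dq=1$. For a real function $\theta(q)$ that is bounded together with its derivative, integration by parts gives $\langle\theta\psi|H-E|\theta\psi\rangle=\kappa\|\theta'\psi\|^2$. Since $h_q\ge\epsilon(q)$,

$$
\kappa\|(\theta\psi)'\|^2+\int\theta^2\left(W-E-\frac\omega2\right)n\,dq\le\kappa\int\theta'^2n\,dq .\tag{18}
$$

Suppose that $E\le-B$, that $\omega,\kappa\to0$, and that either $\chi$ stays bounded or $E$ stays away from $-B$. Let $\psi^\perp(q)$ be the part of $\psi(q)$ orthogonal to $\phi_q$. We claim that for each fixed $q_1<-q_*$,

$$
\int_{-\infty}^{q_1}\|\psi^\perp(q)\|^2dq=O(\kappa).\tag{19}
$$

Choose $q_2\in(q_1,-q_*)$ and a smooth $k$ equal to $1$ for $q\le q_1$ and to $0$ for $q\ge q_2$. The operator $M(q)=k(q)(1-|\phi_q\rangle\langle\phi_q|)$ commutes with $U(q)$, so

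$$
(H-E)M\psi=-\kappa(M''\psi+2M'\psi').
$$

For $q\le q_2$, the gap above $\epsilon(q)$ is at least a constant times $V+|q|$. Therefore $M''$ is bounded and $\|M'\|\le C\theta_0$, where $\theta_0=(V^2+q^2)^{-1/2}$. Equation (18) with $\theta=\theta_0$, together with $W-E\ge-|q|$, gives $\kappa\|\theta_0\psi'\|^2=O(1)$. Thus $\|(H-E)M\psi\|=O(\sqrt\kappa)$. On the other hand, $h_q\ge-B$ on the range of $M$, so

$$
\langle M\psi|H-E|M\psi\rangle\ge\left(\frac{q_2^2}{4\chi}-B-E-\frac\omega2\right)\|M\psi\|^2 .
$$

The coefficient has a positive lower bound under our assumptions, and Eq. (19) follows.

Equation (17) also implies the pointwise identity

$$
\kappa n'''=4\langle\psi|U|\psi\rangle'-2\langle\psi|U'|\psi\rangle,\qquad U'=\frac{q}{2\chi}+\Pi .
$$

Multiply it by a smooth $f$ with compact support in $q<-q_*$, and integrate. By Eq. (19), we may replace $h_q$ by $\epsilon$ and $\Pi$ by $Z$ with error $O(\sqrt\kappa)$. This gives

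$$
\int\left[2f'(E-W)-fW'\right]n\,dq=O(\omega+\sqrt\kappa).\tag{20}
$$

Now fix $\chi_0>\chi_c$, or $\chi_0=\chi_c$ with $d\ge2$. Consider $(\chi,E)$ close to $(\chi_0,E_*(\chi_0))$, with $E\le-B-\omega$. Inside the well, the function

$$
f(q)=\frac1{2\sqrt{E-W(q)}}\int_{q_-}^q\frac{Z-A(E)}{\sqrt{E-W}}\,dq'\quad\text{satisfies}\quad 2f'(E-W)-fW'=Z-A(E).\tag{21}
$$

It extends smoothly through the turning points. Near $q_-$, use $u=E-W$ as coordinate and put $\ell(u)=(Z-A)\,dq/du$. Then

$$
f=\tfrac12\int_0^1\ell(u\tau)\,\tau^{-1/2}d\tau ,
$$

which is smooth and solves the same equation for both signs of $u$. The argument also applies at $q_+$, because the integral in Eq. (21) over the whole well vanishes by Eq. (9). The same substitution shows that $f$ and $A$ depend smoothly on $(\chi,E)$. After a cutoff, the differential equation in (21) thus holds on a fixed neighborhood $J$ of the well, with uniform bounds on $f$ and its derivatives.

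Choose $\theta$ equal to $1$ outside $J$ and to $0$ on a smaller neighborhood of the well. The single-well property at energy $E+\omega$ gives $W\ge E+\omega$ on the support of $\theta$ for small $\omega$. By Eq. (18), the weight of $n$ outside $J$ is $O(\kappa/\omega)=O(\omega)$. Equations (19)–(21) now yield, uniformly in the stated range,

$$
\langle\psi|\Pi|\psi\rangle=\int_JZn\,dq+O(\omega)=A(E)+O(\omega).\tag{22}
$$

To evaluate Eq. (5) we also need the energy distribution of the relaxed state. Put $b=a+g/\omega$, and let $\Omega$ be the vacuum of $b$. Then $\Psi=|0\rangle\otimes\Omega$ and

$$
H=H_f+\omega b^\dagger b-X(1-\Pi),\qquad H_f=\chi+h_{-2\chi},\qquad X=g(b+b^\dagger).\tag{23}
$$

For any unit electronic vector $v$, the last term maps $v\otimes\Omega$ to a one-phonon vector of norm at most $g$. The first-order term in Duhamel's expansion of the return amplitude therefore vanishes, and

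$$
\left|\langle v\otimes\Omega|e^{-iHt}|v\otimes\Omega\rangle-\langle v|e^{-iH_ft}|v\rangle\right|\le g^2t^2/2 .
$$

Since $g^2=\chi\omega$, Fourier transformation gives, for each smooth compactly supported $F$,

$$
\langle v\otimes\Omega|F(H)|v\otimes\Omega\rangle=\langle v|F(H_f)|v\rangle+O(\omega).\tag{24}
$$

We can now prove (a). Let $\chi>\chi_c$. The spectrum of $H_f$ consists of $[\chi-B,\chi+B]$ and the point $E_*<-B$, on which $|0\rangle$ has weight $Z(-2\chi)$. By Eqs. (4) and (24), the eigenvalues of $H$ outside a small neighborhood of $E_*$ have total weight $O(\omega)$ in Eq. (5). Within that neighborhood Eq. (22) applies. Taking $F$ in Eq. (24) to be $A$ times a cutoff around $E_*$ gives the second line of Eq. (10).

If $\chi<\chi_c$, there is a $\delta>0$ such that $W\ge-B+2\delta$ on an interval around $-2\chi$. Choose a smooth $S\ge0$ supported there, with $S(-2\chi)>0$ and $\chi S'^2\le\delta$. For any eigenvector, Eq. (18) with $\theta=e^{S/\omega}-1$ gives

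$$
(2\delta-\omega/2)\|\theta\psi\|^2\le\delta\,(\|\theta\psi\|+1)^2 .
$$

So $\|\theta\psi\|$ is bounded, and $\psi$ has exponentially small norm on a fixed neighborhood of $-2\chi$. The initial state has a Gaussian density of variance $\chi\omega$, so its norm outside that neighborhood is exponentially small. All overlaps in Eq. (5) are therefore uniformly exponentially small. By Eq. (4) there are only $O(1/\omega)$ of them. This completes the proof of (a).

For (b) we resolve the energy distribution on the scale $g$. Write $\phi=\phi_{-2\chi}$ and $Z=Z(-2\chi)$. Let $\phi_1\perp\phi$ solve $(H_f-E_*)\phi_1=(Z-\Pi)\phi$, which is possible because the right side is orthogonal to $\phi$. Define

$$
\Omega_\tau=e^{i\tau(1-Z)(b+b^\dagger)}\Omega,\qquad\Xi_\tau=\phi\otimes\Omega_\tau+\phi_1\otimes X\Omega_\tau .
$$

For bounded $\tau$, both $(H-E_*)\Xi_\tau$ and $ig\,\partial_\tau\Xi_\tau$ equal $(Z-1)\phi\otimes X\Omega_\tau+O(\omega)$ in norm. Integrating this error over the time $\tau/g$ gives

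$$
\langle\phi\otimes\Omega|e^{-i\tau(H-E_*)/g}|\phi\otimes\Omega\rangle=e^{-\tau^2(1-Z)^2/2}+O(\sqrt\omega).\tag{25}
$$

In the state $\phi\otimes\Omega$, the variable $(H-E_*)/g$ is thus asymptotically a centered Gaussian with standard deviation $1-Z_c$. By Eq. (24), the part of $\Psi$ orthogonal to $\phi$ has weight $O(\omega)$ at energies $\le-B$.

We have $dE_*/d\chi=1-2Z$. The positive derivative of the left side of Eq. (8) gives $G>\chi_cG'$ at $-B-\chi_c$, so $Z_c=G^2/G'>\chi_cG=1/2$. The weights of $\Psi$ at energies $\le-B$ and $\le-B-\omega$ therefore both tend to

$$
Z_c\,\Phi\!\left(\frac{(2Z_c-1)z}{1-Z_c}\right),
$$

and this weight concentrates at $-B$. For $d\ge2$, Eq. (22) now proves Eq. (11).

For $d=1$, and again in (c), we use the following observation. Let $m$ be a limit of the measures $n\,dq$, tested against compactly supported functions, along a sequence on which Eq. (20) holds and $E$, $W$, $W'$ converge. Equation (18) shows that no weight remains where $W>E$. On an interval where $W<E$, Eq. (20) says that $\sqrt{E-W}\,m$ has zero derivative, so

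$$
dm=\text{const}\cdot\frac{dq}{\sqrt{E-W}} .\tag{26}
$$

Since $m$ is finite, the constant vanishes if this density is not integrable. Equation (20) then also excludes an atom at an adjacent turning point with $W'\ne0$.

Apply this to the chain with $\omega\to0$, $\chi\to\chi_c$ and $E\to-2V$. The limiting allowed region is $[-2\chi_c,0]$, and $E-W\simeq q^2/16V$ as $q\uparrow0$. The density (26) is not integrable, so all the weight concentrates at $q=0$. Equation (18) with $\theta=1$ bounds $\langle q^2\rangle$, hence $\langle q\rangle\to0$. The identity $\langle[a,H]\rangle=0$, used in [6] as a numerical check, gives $\langle\Pi\rangle=-\langle q\rangle/2\chi\to0$. This holds along every such sequence of eigenstates, so Eq. (5) tends to zero. This completes the proof of (b).

For (c), first let $\omega\to0$ and $g\to g_0<\infty$. On the common core of vectors with finitely many phonons, $H$ converges to $h+g_0(a+a^\dagger)\Pi$. This implies strong resolvent convergence [15], and hence weak convergence of the spectral measure of $\Psi$. The limit is the Gaussian average of the spectral measures of $|0\rangle$ for $h_{g_0\xi}$. Its mass below $-B$ is $\mathcal Z(g_0)$. It has no atom at $-B$, since $-B$ is an eigenvalue of $h_q$ for at most one value of $q$, and not for $q=0$. By Eq. (4), this settles the case $g_0=0$.

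For $g_0>0$, it remains to show that $\langle\Pi\rangle\to1$ in eigenstates whose energies converge to some $E<-B$. Here $\kappa=g^2\omega\to0$ and $\chi\to\infty$, so $W\to\epsilon$. The limiting allowed region is a half-line $(-\infty,q_+]$ with $\epsilon'(q_+)>0$, and the density (26) is not integrable at $-\infty$. All the weight therefore moves to $q\to-\infty$, where $Z\to1$. Equation (19) gives $\langle\Pi\rangle\to1$, and so $\langle P_0\rangle\to\mathcal Z(g_0)$.

Next let $g\to\infty$ with $\omega<B$. Dropping $h$ changes $e^{-i\tau H/g}$ by at most $B|\tau|/g$ in norm. Without $h$, the energy is $\omega\nu-\chi$, where $\nu$ is Poisson distributed with mean $g^2/\omega^2\to\infty$. Thus $H/g$ is asymptotically a standard Gaussian.

For an eigenvector with $E\le-B-\Delta$, apply $1-\Pi$ to the eigenvalue equation. On the range of $1-\Pi$ the compression of $H-E$ is at least $\Delta$, so

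$$
\|(1-\Pi)\psi\|\le\|(1-\Pi)h\Pi\|/\Delta=\sqrt{2d}\,V/\Delta .
$$

Take $\Delta=\sqrt{gV}$. The weights at energies $\le-B-\Delta$ and $\le-B$ both tend to $1/2$, and so $\langle P_0\rangle\to1/2$. The function $\mathcal Z$ is continuous, with limits $0$ and $1/2$ at $g=0$ and $g=\infty$. Every sequence of couplings has a subsequence converging in $[0,\infty]$, so the convergence in Eq. (12) is uniform. This proves (c).

For (d), let $E<-B$ and $v_\nu=(h+\nu\omega-E)^{-1}|0\rangle$. Take the trial vector with zero-phonon component $v_0$ and one-phonon component $-gG(E)v_1$. The quadratic form of $H-E$ on it is

$$
G(E)\left[1-g^2G(E)G(E-\omega)\right].
$$

For $d=1,2$ this is negative near $-B$, because $G(E)$ diverges there. So $H$ has a ground state below the continuum. Reversing the signs of the basis vectors on one sublattice, and of those with an odd phonon number, makes all off-diagonal elements of $H$ nonpositive. The nonzero elements connect all basis vectors, so the ground state has strictly positive components by the Perron–Frobenius argument. Both initial states have nonnegative components in this basis. The ground-state term in Eq. (5) is therefore positive.

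For the last assertion, place the $N$-site ring on the sites $-N/2<j\le N/2$ of the chain. Its hopping $h_N$ has norm at most $2V$ and converges strongly to $h$. The spectral measures $\sigma_N$ of $\Psi$ therefore converge weakly to that of the infinite chain. The ring average is $\int\pi_N\,d\sigma_N$, where $\pi_N(E)$ is the impurity occupation in the normalized projection of $\Psi$ on the eigenspace at $E$.

Consider normalized ring eigenvectors $\psi^N$ with $E_N\to E$. Since $\|a^\dagger a\psi^N\|$ is bounded, every subsequence has a further subsequence converging weakly to a solution of $H\psi=E\psi$. Along it, $\Pi\psi^N$ and $(a+a^\dagger)\Pi\psi^N$ converge in norm. If $E$ is not an eigenvalue, then $\psi=0$ and $\pi_N(E_N)\to0$. Otherwise $E<-2V$: this follows from Eq. (4) and from Eq. (3), since $1/(\lambda+2V)\notin L^2(\rho)$ on the chain. In that case

$$
\psi^N=-g\,(h_N+\omega a^\dagger a-E_N)^{-1}(a+a^\dagger)\Pi\psi^N
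$$

converges in norm, and by simplicity $\pi_N(E_N)$ tends to the occupation in the corresponding $\psi_\mu$. Together with the weak convergence of $\sigma_N$, this shows that $\int\pi_N\,d\sigma_N$ tends to Eq. (5), and (d) is proved.

We have shown that a quantum vibrational impurity has a sharp selftrapping transition in the limit of a slow oscillator, which is opposite to the limit in which the DNLS is usually derived. The threshold is the coupling at which the bound component of the initial state falls below the band edge. On the chain it is $g^2/\omega=4V/3$. The numerical DNLS threshold corresponds to $g^2/\omega\approx3.2V$ with the identification $\chi_{\rm nl}=\chi$ used in [6], and to about $1.6V$ with the mean-field identification $\chi_{\rm nl}=2\chi$. At any nonzero frequency the chain has no strict threshold, although the trapping below $\chi_c$ is exponentially weak in $1/\omega$.

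The strong-coupling agreement with the DNLS reported for small rings [6] also fails on the infinite lattice when the oscillator starts undisplaced and $\omega<B$. Energy conservation in Eq. (1) forces $|C_0|^4\ge1-2B/\chi_{\rm nl}$, so the DNLS trapped fraction tends to $1$, while the quantum value tends to $1/2$. We have not obtained a closed form for $\langle P_0\rangle$ at intermediate frequencies, and our arguments do not cover lattices with an oscillator on every site.
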